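\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kbar}{\overline{\kappa}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[$\eta$-exponents in $w_1$-periodic homotopy]{A short proof of the $\eta$-exponent theorem in $w_1$-periodic homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaksen, Kong, Li, Ruan, and Zhu determined the $\eta$-exponents of several $w_1$-periodic families in $\C$-motivic stable homotopy, with consequences for the Adams--Novikov $E_2$-page. We give a shorter proof. A doubling formula for Toda brackets replaces their machine-assisted analysis of the $107$-stem. A vanishing group in the cohomology of Weierstrass curves replaces their use of the Burklund--Xu spectral sequence.
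\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Everything in this article is completed at $2$. We give a new proof of Theorem~\ref{thm:main}, which is the main theorem of \cite{IKLRZ}. We also recover its consequence for the cohomology of the moduli stack of formal groups, Corollary~\ref{cor:AN}.

\subsection{Some $w_1$-periodic homotopy}

The Hopf map $\eta$ is not nilpotent in the $\C$-motivic stable homotopy ring $\pi_{*,*}$. It plays the part in $w_1$-periodicity that $2$ plays in $v_1$-periodicity; see \cite{Mor26} for a survey of motivic periodicity. The analogue of the order of an element in the image of $J$ is therefore the \emph{$\eta$-exponent} of an element $x$, the least $a$ with $\eta^a x=0$. Multiplication by $\eta$ preserves the \emph{coweight}, which is $s-w$ for an element of $\pi_{s,w}$.

\begin{thm}[{\cite[Theorem 1.2]{IKLRZ}}]\label{thm:main}
For each $n\geq1$ there is a non-zero element $x_n$ of $\pi_{*,*}$ with the following properties.
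\begin{enumerate}
\item It has coweight $4n-1$.
\item It is not divisible by $\eta$.
\item If $n=2^j$ with $j\geq1$, it is a motivic Mahowald element $\eta_{j+3}$, detected by $h_1h_{j+3}$ in stem $2^{j+3}$.
\item Its $\eta$-exponent is as follows, for $j\geq1$ and $k\geq0$.
\[
\begin{array}{l|ccccc}
n & 1 & 2^j & 2k+3 & 4k+6 & 8k+12\\ \hline
\text{$\eta$-exponent} & \infty & 2^{j+1}-1 & 2 & 6 & 12
\end{array}
\]
\end{enumerate}
\end{thm}

As in \cite{IKLRZ}, the case $n=1$ is exceptional: $x_1$ is $\sigma$, whereas $\eta_3=\eta\sigma$. The more precise statements \cite[Theorems 4.7 and 4.11]{IKLRZ} are proved below as Theorems~\ref{thm:gamma} and~\ref{thm:delta}.

\subsection{The Adams--Novikov $E_2$-page}

Let $\alpha_1$ be the class that detects $\eta$ in the classical Adams--Novikov $E_2$-page.

\begin{cor}[{\cite[Corollary 1.5]{IKLRZ}}]\label{cor:AN}
For each $n\geq1$, the Adams--Novikov $E_2$-page contains a non-zero class that is not divisible by $\alpha_1$ and whose stem exceeds its filtration by $8n-2$. If $n=2^j$ with $j\geq 1$, the class detects $\eta_{j+3}$. Its $\alpha_1$-exponent is given by the table in Theorem~\ref{thm:main}.
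\end{cor}

\subsection{The method}

The proof in \cite{IKLRZ} has two hard steps, and we replace both.

The first concerns the exponent $12$. In \cite[Section 7.5]{IKLRZ}, a class in the $107$-stem is shown to survive by excluding its possible Adams differentials one at a time, using machine data. We construct a suitable element directly. An element $x$ of order $2$ with $x^2\neq0$ has a companion $x^*$ satisfying $x^*y\in\langle x,y,x\rangle$, and for our elements the passage from $x$ to $x^*$ doubles the exponent. The element of exponent $6$ in the $53$-stem thus gives one of exponent $12$ in the $107$-stem.

The second concerns the exponent $2$. In \cite[Sections 5--7]{IKLRZ}, this rests on an infinite family of Adams differentials, whose targets are shown to be non-zero with the Burklund--Xu spectral sequence. We map to the cohomology of Weierstrass curves instead. There the element to be divided becomes $\nu^3\kbar^n\neq0$, and the group that would contain its quotient by $\eta^2$ is zero.

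The rest is organized by a vanishing line for the cofiber of $\eta$. It shows that one of the two families consists of elements characterized by their degrees. The relations among them therefore hold exactly, and not just modulo higher Adams filtration.

We compute no Adams differentials. The classical Adams $E_2$-page is consulted through the $55$-stem, and the motivic Adams spectral sequence only for one class in the $53$-stem. We rely on two published calculations that the original proof does not need, namely the $\eta$-local sphere \cite{AM17} and the cohomology of Weierstrass curves \cite{Bau08}. We do not recover the values of the differentials found in \cite{IKLRZ}, and the exponents left open there remain open.

\subsection{Relationship to earlier work}

The self-map and the families in Section~\ref{sec:w1} are due to Andrews \cite{And18}. The transfer of Adams's vanishing line to the Adams--Novikov $E_2$-page follows an idea of Andrews and Miller \cite{AM17}. From \cite{IKLRZ} we take the lifting of Mahowald's elements, the propagation of divisibility by Toda brackets, and the upper bounds that come from classical $h_0$-towers. That paper also names topological modular forms as its motivation. The element $x^*$ is a form of cup-one square, and Lemma~\ref{lem:toda} is a version of a result of Toda \cite[Chapter III]{Tod62}. Our use of it resembles the inductive approach to Kervaire classes in \cite{BJM83}.

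\subsection{Outline}

Section~\ref{sec:background} fixes gradings and states the results that we quote, apart from Bauer's, which is Theorem~\ref{thm:W}. Section~\ref{sec:vanishing} establishes the vanishing line. Section~\ref{sec:w1} constructs the families and proves the main theorems, deferring the bounds on divisibility to Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:AN} deduces Corollary~\ref{cor:AN}.

\section{Background}\label{sec:background}

We use one bigrading $(m,f)$ for three kinds of groups.
\begin{itemize}
\item For a $\C$-motivic spectrum $X$, put $\Pi^{m,f}(X)=\pi_{2m+f,\,m+f}(X)$. Thus $m$ is the coweight. The elements $\eta,\nu,\sigma,\tau$ have degrees $(0,1)$, $(1,1)$, $(3,1)$, $(1,-2)$.
\item For a $BP_*BP$-comodule $K$, put $N^{m,f}(K)=\Ext_{BP_*BP}^{f,\,2(m+f)}(BP_*,K)$. This is the Adams--Novikov $E_2$-page in stem $2m+f$ and filtration $f$.
\item For a comodule $K$ over the classical dual Steenrod algebra $\cA_*$, put $E^{m,f}(K)=\Ext_{\cA_*}^{f,\,m+f}(\F_2,K)$. This is the classical Adams $E_2$-page in stem $m$ and filtration $f$.
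\end{itemize}
We omit the argument when it is the unit object. Recall that $2\eta=0$, that $\eta\nu=0$, that $\Pi^{0,0}=\Z_2$, and that $\Pi^{m,f}=0$ for $m<0$. Every Toda bracket below has an entry of order $2$ and so is closed under negation. We therefore ignore signs.

\subsection{Reduction to the classical Steenrod algebra}

By \cite{GWX21}, smashing with $S/\tau$ defines an exact functor from finite motivic cell complexes to the derived category of evenly graded $BP_*BP$-comodules. Let $I=(2,v_1,v_2,\dots)$. The Hopf algebra $BP_*BP/I$ is $\cA_*$ with degrees doubled, so derived reduction modulo $I$ gives a further exact functor to the derived category $\cD$ of $\cA_*$-comodules. We obtain ring homomorphisms
\[
\Pi^{m,f}\xrightarrow{\ r\ }N^{m,f}\xrightarrow{\ e\ }E^{m,f}
\]
that carry Toda brackets into Massey products. We write $e$ for the composite too. It sends $\eta,\nu,\sigma$ to $h_0,h_1,h_2$.

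The map $e$ is the edge homomorphism of the motivic Adams spectral sequence; see \cite[Theorem 2.19]{Isa19} and \cite{GWX21}. That is, every $x\in\Pi^{m,f}$ has Adams filtration at least $f$, the motivic Adams $E_2$-page in that degree and filtration is $E^{m,f}$, and the class of $x$ there is $e(x)$. Under this identification, the classical $h_j$ and $i$ are the motivic $h_{j+1}$ and $i_1$. We use classical names from now on unless we say otherwise.

\subsection{The classical Adams $E_2$-page}

For $k\geq 0$, put
\[
T(4k)=8k,\qquad T(4k+1)=8k+1,\qquad T(4k+2)=8k+2,\qquad T(4k+3)=8k+4,
\]
and let $P=\langle h_3,h_0^4,-\rangle$ be the Adams periodicity operator.

\begin{thm}\label{thm:Ext}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 2.1]{Ada66}} If $K$ is $\cA(0)$-free and concentrated in degrees $\geq d$, then $E^{m,f}(K)=0$ for $m<T(f)+d$.
\item \textup{\cite{Ada66}, \cite[Section 3.4]{Rav86}} Let $n\geq1$. Then $E^{8n,f}=0$ for $f\geq4n$. The group $E^{8n-1,4n}$ has exactly one non-zero element, $t_n=P^{n-1}(h_0^3h_3)$, and $h_0t_n=0$. The group $E^{8n+3,4n+3}$ has exactly one non-zero element, $h_1^2P^nh_1$. The classes $P^nh_1$, $n\geq0$, restrict non-trivially to $\Ext_{\cA(1)}$. The operator $P$ has no indeterminacy on $t_n$ or on $P^nh_1$.
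\item \textup{(Adams, May; see \cite[Theorem 5.14]{Kra18}, \cite[Theorem 1.1]{Li20})} Suppose that $m>0$, $f>\frac m2-13$, and $f>\frac{m+12}5$. Then $\langle h_5,h_0^{16},-\rangle$ is single-valued on $E^{m,f}$ and is an isomorphism onto $E^{m+32,f+16}$.
\item \textup{\cite{Tan70}} The class $i\in E^{23,7}$ satisfies $h_0^5i=t_3$ and $i^2\neq0$. The groups $E^{23,6}$, $E^{39,14}$, and $E^{55,22}$ are killed by $h_0^6$, and $E^{47,12}$ is killed by $h_0^{12}$.
\end{enumerate}
\end{thm}

In \cite{IKLRZ}, the motivic classes corresponding to $t_n$ and $h_1^2P^nh_1$ are called $\overline{w_1^{4n}}/h_1$ and $\overline{w_1^{4n+2}}$.

\subsection{Results about homotopy}

\begin{thm}\label{thm:htpy}\leavevmode
\begin{enumerate}
\item \textup{\cite[Chapter 6]{Isa19}} A classical element of stem $2m+f$ and Adams--Novikov filtration at least $f$ is the Betti realization of an element of $\Pi^{m,f}$.
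\item \textup{\cite{AM17}} We have $\eta^{-1}\Pi=\F_2[\eta^{\pm1},\sigma,\mu_9]/(\sigma^2)$, where $\mu_9\in\Pi^{4,1}$. In coweight $8n-1$, this is generated over $\F_2[\eta^{\pm1}]$ by a lift $\rho_n\in\Pi^{8n-1,1}$ of the generator of the image of $J$ in stem $16n-1$.
\item \textup{(Novikov; see \cite[Section 5.2]{Rav86})} For $j\geq3$, the class $h_j$ is not in the image of $e\colon N\to E$. Hence $e(N^{8n-1,1})=0$ for all $n\geq1$.
\item \textup{\cite{Mah77}} For $j\geq3$, the class $h_1h_j$ survives in the classical Adams spectral sequence.
\item \textup{\cite{Isa19}, \cite{IWX23}} The motivic class $i_1$ in the $53$-stem survives and supports no $2$-extension, hidden or otherwise. In other words, there is an $x\in\Pi^{23,7}=\pi_{53,30}$ with $e(x)=i$ and $2x=0$.
\end{enumerate}
\end{thm}

\section{The cofiber of $\eta$ near its vanishing line}\label{sec:vanishing}

Let $C\eta$ be the motivic cofiber of $\eta$. The inclusion $\iota$ of its bottom cell and the projection $p$ to its top cell give an exact sequence
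\begin{equation}\label{eq:les}
\Pi^{m+1,f}(C\eta)\xrightarrow{\ p\ }\Pi^{m,f}\xrightarrow{\ \eta\ }\Pi^{m,f+1}\xrightarrow{\ \iota\ }\Pi^{m,f+1}(C\eta).
\end{equation}

\begin{lem}\label{lem:vanishing}
If $f\geq0$ and $m<T(f)$, then $\Pi^{m,f}(C\eta)=0$. For $n\geq1$, the $\Z_2$-module $\Pi^{8n,4n}(C\eta)$ is cyclic.
\end{lem}

\begin{proof}
The comodule corresponding to $C\eta$ is $L=BP_*(S/\eta)$. It is free over $BP_*$, and after halving degrees $L/IL$ is $M=H_*(S/2)$. Let $J=(v_1,v_2,\dots)\subset BP_*/2$. The kernel of $L/2L\to L/IL$ is filtered with quotients $(J^d/J^{d+1})\otimes M$ for $d\geq1$, and only finitely many of these matter in a given degree. Each is $\cA(0)$-free and concentrated in positive degrees. By Theorem~\ref{thm:Ext}(1), the group $N^{m,f}$ of the kernel vanishes for $m\leq T(f)$. In that range we obtain injections
\[
N^{m,f}(L)/2\hookrightarrow N^{m,f}(L/2L)\hookrightarrow E^{m,f}(M).
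\]
The last group is zero for $m<T(f)$. For $(m,f)=(8n,4n)$ it has order at most $2$, since it lies in an exact sequence between $E^{8n,4n}=0$ and $E^{8n-1,4n}=\F_2$. As $N^{m,f}(L)$ is finitely generated over $\Z_2$, it is zero in the first case and cyclic in the second.

Now consider the exact sequence
\[
\Pi^{m-1,f+2}(C\eta)\xrightarrow{\ \tau\ }\Pi^{m,f}(C\eta)\xrightarrow{\ r\ }N^{m,f}(L).
\]
We induct on $m$, starting from the vanishing of $\Pi^{m,f}(C\eta)$ for $m<0$. If $m\leq T(f)$, then $m-1<T(f+2)$, so the left group is zero and $r$ is injective. Both claims follow.
\end{proof}

\begin{cor}\label{cor:unique}\leavevmode
\begin{enumerate}
\item If $f\geq0$ and $m<T(f)$, then every element of $\Pi^{m,f}$ is divisible by $\eta$.
\item For $n\geq1$, the group $\Pi^{8n-1,4n}$ contains at most one non-zero $\eta$-power torsion element, and such an element is killed by $\eta$.
\end{enumerate}
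\end{cor}

\begin{proof}
Part (1) follows from \eqref{eq:les} and Lemma~\ref{lem:vanishing}. The same two facts show that $\eta$ acts injectively on $\Pi^{8n-1,f}$ for $f>4n$, because then $8n<T(f)$. So the $\eta$-power torsion in $\Pi^{8n-1,4n}$ is the kernel of $\eta$. This kernel is a quotient of the cyclic module $\Pi^{8n,4n}(C\eta)$. It is killed by $2$, by part (1) and the relation $2\eta=0$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $x\in\Pi^{8n-1,f}$ with $n,f\geq1$. Then one of $x$ and $x+\eta^{f-1}\rho_n$ is $\eta$-power torsion, and the two have the same image under $e$.
\end{lem}

\begin{proof}
The first claim is Theorem~\ref{thm:htpy}(2). The second holds because $e(\rho_n)=0$ by Theorem~\ref{thm:htpy}(3).
\end{proof}

\begin{lem}\label{lem:mahowald}
For $j\geq0$, there is an $\eta$-power torsion element $\eta_{j+4}\in\Pi^{2^{j+3}-1,2}$ with $e(\eta_{j+4})=h_0h_{j+3}$.
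\end{lem}

\begin{proof}
Take a classical element detected by $h_1h_{j+4}$. Its stem $2^{j+4}$ is even and positive, so its Adams--Novikov filtration is at least $2$, and it lifts to $\Pi^{2^{j+3}-1,2}$. Realization does not lower Adams filtration, so the lift has Adams filtration exactly $2$. Its image under $e$ is therefore the only non-zero element $h_0h_{j+3}$ of $E^{2^{j+3}-1,2}$. Now apply Lemma~\ref{lem:correct}.
\end{proof}

In motivic notation, $\eta_{j+4}$ is detected by $h_1h_{j+4}$, so it is a motivic Mahowald element.

\section{$w_1$-periodic homotopy}\label{sec:w1}

\subsection{The families}

Put $\gamma_1=\eta^2\eta_4\in\Pi^{7,4}$. By Corollary~\ref{cor:unique}(2) it is killed by $\eta$, so it lifts along $p$ to $\Pi^{8,4}(C\eta)$. The lift is killed by $\eta$ because $\Pi^{8,5}(C\eta)=0$. It therefore extends to a self-map
\[
\phi\colon\Sigma^{20,12}C\eta\to C\eta\qquad\text{with}\qquad p\phi\iota=\gamma_1.
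\]
This is Andrews's map $w_1^4$. Choose $\tilde\nu\in\Pi^{2,1}(C\eta)$ with $p\tilde\nu=\nu$, and define
\[
\gamma_n=p\phi^n\iota\in\Pi^{8n-1,4n},\qquad
\nu_n=p\phi^n\tilde\nu\in\Pi^{8n+1,4n+1},\qquad
\delta_n=\nu_n\nu^2\in\Pi^{8n+3,4n+3}.
\]
Here $n\geq1$, and we also put $\nu_0=\nu$. All these elements factor through $p$, so they are killed by $\eta$.

For a map $b$ from a sphere to $C\eta$ and a map $a$ from $C\eta$ to a sphere, the composite $ab$ lies in $\langle a\iota,\eta,pb\rangle$. Hence
\begin{equation}\label{eq:brackets}
\gamma_{n+k}\in\langle\gamma_n,\eta,\gamma_k\rangle,\qquad
\nu_{n+1}\in\langle\gamma_1,\eta,\nu_n\rangle,\qquad
\delta_{n+1}\in\langle\gamma_1,\eta,\delta_n\rangle.
\end{equation}
Since $e(\gamma_1)=h_0^3h_3$ and $\langle h_0^3h_3,h_0,y\rangle\subset Py$, induction gives
\begin{equation}\label{eq:images}
e(\gamma_n)=t_n,\qquad e(\nu_n)=P^nh_1,\qquad e(\delta_n)=h_1^2P^nh_1.
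\end{equation}

The \emph{coexponent} of a non-zero element killed by $\eta$ is the largest $a$ such that the element is divisible by $\eta^{a-1}$. Write $c(n)$ for the coexponent of $\gamma_n$. It is at most $4n$, because $t_n$ has filtration $4n$. Call $u\in E^{8n-1,4n+1-a}$ a \emph{root of $t_n$ of length $a$} if $h_0^{a-1}u=t_n$.

\begin{lem}\label{lem:recognize}
Suppose that $x\in\Pi$ and that $e(x)$ is a root of $t_n$ of length $a$. Then $c(n)\geq a$. If $x$ is $\eta$-power torsion, then $\eta^{a-1}x=\gamma_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:correct}, we may assume that $x$ is $\eta$-power torsion. Then $\eta^{a-1}x$ and $\gamma_n$ are both non-zero $\eta$-power torsion elements of $\Pi^{8n-1,4n}$. They are equal by Corollary~\ref{cor:unique}(2).
\end{proof}

\subsection{The main theorems}

\begin{thm}\label{thm:gamma}
The elements $\gamma_n\in\pi_{20n-2,12n-1}$, for $n\geq1$, have the following properties.
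\begin{enumerate}
\item $\gamma_n$ is detected by $t_n$ in Adams filtration $4n$.
\item $\eta\gamma_n=0$.
\item $\gamma_{n+1}\in\langle\gamma_n,\eta,\gamma_1\rangle$.
\item $\gamma_{2^j}=\eta^{2^{j+2}-2}\eta_{j+4}$ for $j\geq0$.
\item For $j,k\geq0$, we have $c(2^j)=2^{j+2}-1$, $c(2k+3)=6$, and $c(4k+6)=12$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1)--(3) were shown above. Part (4) is Proposition~\ref{prop:powers}. In part (5), the lower bounds come from part (4) and Proposition~\ref{prop:lower}, and the upper bounds from Proposition~\ref{prop:upper}.
\end{proof}

\begin{thm}\label{thm:delta}
The elements $\delta_n\in\pi_{20n+9,12n+6}$, for $n\geq1$, have the following properties.
\begin{enumerate}
\item $\delta_n$ is detected by $h_1^2P^nh_1$ in Adams filtration $4n+3$.
\item $\eta\delta_n=0$.
\item $\delta_{n+1}\in\langle\delta_n,\eta,\gamma_1\rangle$.
\item The coexponent of $\delta_n$ is $2$.
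\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) were shown above. Part (3) follows from \eqref{eq:brackets}, since a threefold Toda bracket is unchanged up to sign by reversing its entries. As $8n+3<T(4n+3)$, Corollary~\ref{cor:unique}(1) shows that $\delta_n$ is divisible by $\eta$. It is not divisible by $\eta^2$ by Proposition~\ref{prop:tmf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x_1=\sigma$. It is not divisible by $\eta$ because $h_2$ is not divisible by $h_0$, and its exponent is infinite by Theorem~\ref{thm:htpy}(2). For $k\geq1$, choose $x_{2k}$ and $x_{2k+1}$ with
\[
\eta^{c(k)-1}x_{2k}=\gamma_k,\qquad \eta\, x_{2k+1}=\delta_k.
\]
When $k=2^j$, Theorem~\ref{thm:gamma} lets us take $x_{2k}=\eta_{j+4}$. The two elements have coweights $8k-1$ and $8k+3$, and exponents $c(k)$ and $2$. Neither is divisible by $\eta$, by the maximality in the definition of the coexponent.
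\end{proof}

\begin{rem}
Sections~\ref{sec:lower} and~\ref{sec:upper} use from this section only the definitions, \eqref{eq:brackets}, \eqref{eq:images}, and Lemma~\ref{lem:recognize}. There is thus no circularity.
\end{rem}

\section{Lower bounds}\label{sec:lower}

\subsection{Addition}

\begin{lem}\label{lem:add}
Let $u$ and $v$ be roots of $t_n$ and $t_k$ of lengths $a$ and $b$, with $a\leq b$. Then every element of $\langle u,h_0^b,v\rangle$ is a root of $t_{n+k}$ of length $a$.
\end{lem}

\begin{proof}
The bracket is defined because $h_0t_n=h_0t_k=0$. The usual juggling formulas give
\[
h_0^{a-1}\langle u,h_0^b,v\rangle\subset\langle t_n,h_0^b,v\rangle\supset\langle t_n,h_0,t_k\rangle.
\]
The right bracket contains $t_{n+k}$, by \eqref{eq:brackets} and \eqref{eq:images}. The indeterminacy of the middle bracket is $t_nE^{8k,4k}+E^{8n,4n+b-1}v$, which is zero by Theorem~\ref{thm:Ext}(2).
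\end{proof}

\begin{cor}\label{cor:add}
For all $n,k\geq1$, we have $c(n+k)\geq\min\{c(n),c(k)\}$.
\end{cor}

\begin{proof}
We may assume that $a=c(n)\leq b=c(k)$. Write $\gamma_n=\eta^{a-1}x$ and $\gamma_k=\eta^{b-1}y$, and choose $z\in\langle x,\eta^b,y\rangle$. By Lemma~\ref{lem:add}, $e(z)$ is a root of $t_{n+k}$ of length $a$. Apply Lemma~\ref{lem:recognize}.
\end{proof}

\subsection{Doubling}

\begin{lem}\label{lem:toda}
Let $R$ be $\Pi$ or $E$. Suppose that $x\in R^{m,f}$ satisfies $2x=0$ and $x^2\neq0$. Then there is an $x^*\in R^{2m+1,2f-1}$ such that $x^*y\in\langle x,y,x\rangle$ whenever $xy=0$.
\end{lem}

\begin{proof}
We work with motivic spectra or in $\cD$, and we suppress suspensions. Let
\[
S\xrightarrow{\ x\ }S\xrightarrow{\ \iota\ }C\xrightarrow{\ p\ }S\xrightarrow{\ x\ }S
\]
be the cofiber sequence of $x$, and let $x_C=x\wedge1_C$. Multiplication by $x$ commutes with all maps, up to sign.

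Since $x_C\iota=\iota x=0$, we can write $x_C=gp$ with $g\colon S\to C$. The element $pg$ has the same degree as $x$. It satisfies $(pg)p=px_C=xp=0$, so $pg=\lambda x$ for some $\lambda\in R^{0,0}$. Moreover $\lambda x^2=xpg=0$. Because $x^2\neq0$, the scalar $\lambda$ is not a unit. The ring $R^{0,0}$ is $\Z_2$ or $\F_2$, so $\lambda$ is a multiple of $2$, and $pg=0$. Hence $g=\iota x^*$ for some $x^*$ of the stated degree, and
\[
x_C=\iota x^*p.
\]
If $xy=0$, choose $\tilde y\colon S\to C$ with $p\tilde y=y$. Then $\iota(x^*y)=x_C\tilde y=\tilde yx$. By the definition of the Toda bracket, any $z$ with $\iota z=\tilde yx$ belongs to $\langle x,y,x\rangle$.
\end{proof}

\begin{cor}\label{cor:double}\leavevmode
\begin{enumerate}
\item If $u$ is a root of $t_n$ of length $a$ and $u^2\neq0$, then $u^*$ is a root of $t_{2n}$ of length $2a$.
\item If $\gamma_n=\eta^{a-1}x$ with $2x=0$ and $x^2\neq0$, then $c(2n)\geq2a$.
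\end{enumerate}
\end{cor}

\begin{proof}
In (1), the element $h_0^au^*$ lies in $\langle u,h_0^a,u\rangle$. By Lemma~\ref{lem:add} it is a root of $t_{2n}$ of length $a$, so $u^*$ is a root of length $2a$. In (2), we have $\eta^ax^*\in\langle x,\eta^a,x\rangle$. The same argument shows that $e(x^*)$ is a root of $t_{2n}$ of length $2a$, and Lemma~\ref{lem:recognize} applies.
\end{proof}

\subsection{The three families}

\begin{prop}\label{prop:powers}
For $j\geq0$, we have $\gamma_{2^j}=\eta^{2^{j+2}-2}\eta_{j+4}$. In particular, $c(2^j)\geq2^{j+2}-1$.
\end{prop}

\begin{proof}
We first check the well-known fact that $h_{j+3}$ is a root of $t_{2^j}$ of length $2^{j+2}$. For $j=0$ this is the definition of $t_1$. Suppose that it holds for $j$. Since $h_{j+3}^2\neq0$, Corollary~\ref{cor:double}(1) shows that $h_{j+3}^*$ is a root of $t_{2^{j+1}}$ of length $2^{j+3}$. It is then a non-zero element of $E^{2^{j+4}-1,1}$, so it equals $h_{j+4}$.

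It follows that $e(\eta_{j+4})=h_0h_{j+3}$ is a root of $t_{2^j}$ of length $2^{j+2}-1$. Apply Lemma~\ref{lem:recognize}.
\end{proof}

\begin{prop}\label{prop:lower}
For $k\geq0$, we have $c(2k+3)\geq6$ and $c(4k+6)\geq12$.
\end{prop}

\begin{proof}
Take $x\in\Pi^{23,7}$ with $e(x)=i$ and $2x=0$, as in Theorem~\ref{thm:htpy}(5). By Lemma~\ref{lem:correct} we may assume that $x$ is $\eta$-power torsion; the correction term $\eta^6\rho_3$ is killed by $2$. Since $h_0^5i=t_3$, Lemma~\ref{lem:recognize} gives $\gamma_3=\eta^5x$, so $c(3)\geq6$. Also $x^2\neq0$, because $i^2\neq0$. Corollary~\ref{cor:double}(2) now gives $c(6)\geq12$.

By Proposition~\ref{prop:powers}, we have $c(2)\geq7$ and $c(4)\geq15$. The general case follows from Corollary~\ref{cor:add} by induction on $k$.
\end{proof}

\begin{rem}
The element $x^*$ lies in $\pi_{107,60}$. It takes the place of the element detected by the motivic class $\Delta_1h_1^2i_1$ in \cite[Section 7.5]{IKLRZ}.
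\end{rem}

\section{Upper bounds}\label{sec:upper}

We prove the upper bounds in $N$. Since $r(\eta)=\alpha_1$, they imply the corresponding bounds in $\Pi$.

\subsection{The elements $\gamma_n$}

\begin{prop}\label{prop:upper}
The class $r(\gamma_n)$ is not divisible by $\alpha_1^a$ when $(n,a)$ is $(2^j,2^{j+2}-1)$, $(2k+3,6)$, or $(4k+6,12)$, for $j,k\geq0$.
\end{prop}

\begin{proof}
If $r(\gamma_n)=\alpha_1^ay$, then $t_n=h_0^ae(y)$ with $y\in N^{8n-1,4n-a}$. In the first case $y$ has filtration $1$, so $e(y)=0$ by Theorem~\ref{thm:htpy}(3), a contradiction. In the other two cases it suffices to show that
\[
h_0^6E^{16k+23,\,8k+6}=0\qquad\text{and}\qquad h_0^{12}E^{32k+47,\,16k+12}=0.
\]
Theorem~\ref{thm:Ext}(4) gives the first equation for $k\leq2$ and the second for $k=0$. The first degree lies in the range of Theorem~\ref{thm:Ext}(3) for $k\geq1$, and the second for $k\geq0$. That range is closed under raising the filtration, and within it the isomorphism $\langle h_5,h_0^{16},-\rangle$ commutes with multiplication by $h_0$. Both equations follow by induction.
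\end{proof}

\subsection{The elements $\delta_n$}

Let $W$ be the cohomology of the Hopf algebroid of Weierstrass curves, graded like $N$. This is the Adams--Novikov $E_2$-page of $\mathit{tmf}$. The formal group of a Weierstrass curve defines a map of Hopf algebroids, and hence a ring homomorphism $N\to W$ \cite[Section 3]{Bau08}. Modulo $2$ and the coefficients of positive degree, that map of Hopf algebroids becomes the double of the projection $\cA_*\to\cA(1)_*$; see \cite[Section 7]{Bau08} and \cite{Mat16}. So the composite $N\to E\to\Ext_{\cA(1)}$ factors through $W$.

We need only the part of $W$ in which $m$ is odd.

\begin{thm}[Hopkins--Mahowald, Bauer {\cite[Section 7]{Bau08}}]\label{thm:W}
The sum of the groups $W^{m,f}$ with $m$ odd is
\[
\Z_2[\kbar,\Delta]\otimes\bigl(\Z/4\{\nu\}\oplus\Z/2\{\epsilon,\nu^3,\nu\kappa\}\bigr).
\]
The classes $\kbar,\Delta,\nu,\epsilon,\kappa$ have degrees $(m,f)=(8,4)$, $(12,0)$, $(1,1)$, $(3,2)$, $(6,2)$.
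\end{thm}

Bauer's names for $\kbar,\nu,\epsilon,\kappa$ are $g,h_2,c,d$.

\begin{prop}\label{prop:tmf}
For $n\geq1$, the class $r(\delta_n)$ is not divisible by $\alpha_1^2$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:W}, the part of $W$ with $m$ odd and $f=4n+1$ is generated by the classes $\nu\kbar^n\Delta^b$, which have $m=8n+1+12b$. So for all $n\geq0$,
\[
W^{8n+1,4n+1}=\Z/4\{\nu\kbar^n\}\qquad\text{and}\qquad W^{8n+3,4n+1}=0.
\]
By \eqref{eq:images} and Theorem~\ref{thm:Ext}(2), the image of $\nu_n$ in the $\F_2$-vector space $\Ext_{\cA(1)}$ is non-zero. Its image in $W$ is therefore not divisible by $2$, so it is $\pm\nu\kbar^n$. Hence $\delta_n=\nu_n\nu_0^2$ maps to $\nu^3\kbar^n$, which is non-zero. If $r(\delta_n)$ were $\alpha_1^2y$, then $y$ would map into $W^{8n+3,4n+1}=0$, and $\delta_n$ would map to zero.
\end{proof}

\section{The Adams--Novikov $E_2$-page}\label{sec:AN}

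The classes $r(\gamma_n)$ and $r(\delta_n)$ are non-zero by \eqref{eq:images}, and they are killed by $\alpha_1$. They satisfy the Massey product versions of \eqref{eq:brackets}. In the cases covered by Theorems~\ref{thm:gamma} and~\ref{thm:delta}, their $\alpha_1$-coexponents equal the coexponents of $\gamma_n$ and $\delta_n$. Indeed, $r$ preserves divisibility, and Section~\ref{sec:upper} proves the upper bounds in $N$.

\begin{proof}[Proof of Corollary~\ref{cor:AN}]
The stem of a class in $N^{4n-1,f}$ exceeds its filtration by $8n-2$. If $n\geq2$ appears in the table, the preceding paragraph shows that $r(x_n)$ has the stated exponent and is not divisible by $\alpha_1$. When $n=2^j$, this is the class that detects $\eta_{j+3}$.

For $n=1$, take $r(\sigma)$. It is not divisible by $\alpha_1$ because $e(\sigma)=h_2$, and no power of $\alpha_1$ kills it \cite{AM17}. Every remaining $n$ is even. For these, divide $r(\gamma_{n/2})$ by the largest possible power of $\alpha_1$.
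\end{proof}

\end{document}
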